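\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage[british]{babel}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\north{\textsf{North}}
\newcommand\south{\textsf{South}}
\newcommand\east{\textsf{East}}
\newcommand\west{\textsf{West}}

\title{Half-Planes, Markers and Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
  Jeandel and Theyssier proved that a set of colourings of the plane is
  definable in existential monadic second-order logic exactly when it is the
  projection of a doubly-marked set of finite type. We give a short,
  self-contained proof. The same construction, with its two markers ignored,
  also proves their logical characterization of sofic subshifts.
\end{abstract}

\section{Introduction}

Existential monadic second-order logic (EMSO) describes objects by guessing a
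colouring and testing a first-order property of it. On finite rectangular
pictures the test can be made local: Giammarresi, Restivo, Seibert and
Thomas~\cite{GRST} showed that EMSO defines exactly the projections of tilings.
On the whole plane this fails, because local rules cannot force an event to
happen somewhere. Jeandel and Theyssier~\cite{JT09,JT13} found what has to be
added. EMSO defines exactly the projections of tilings in which two prescribed
kinds of tiles, the \emph{markers}, both appear. They also proved that the
formulas whose first-order part is universal define exactly the sofic
subshifts. Their work was continued by T\"orm\"a~\cite{Torma} and by Pallen and
T\"orm\"a~\cite{PT}.

The proof of the EMSO theorem in~\cite[Sect.~6]{JT09} and~\cite{JT13} starts
from Hanf's locality lemma~\cite{Hanf}, which is quoted. It turns the two
markers into the corners of a rectangle, recognizes the border of this
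rectangle, and counts patterns inside it. Two more constructions give closure
under union and under intersection, the latter by means of a further rectangle.
The sofic theorem has a separate proof.

We obtain both theorems from a single set of tiling rules, without Hanf's
lemma, counting zones or closure properties. A cell of the plane can be
designated by two half-planes, and the only danger is that one of them is empty
or is the whole plane. For any number of half-planes at once, this is ruled out
by \emph{one cell that lies in none of them and one cell that lies in all of
them}. These are our two markers. They are needed only to certify lower bounds
on numbers of cells. A universal formula asks for no lower bound, and the sofic
theorem follows.

Several ingredients are borrowed. In place of Hanf's lemma we use the
quantifier elimination of Durand and Grandjean for bijective
structures~\cite{DG}, which extends Behmann's method for monadic
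logic~\cite{Behmann}. Grandjean, Olive and Richard~\cite{GOR} already used it
in this way for finite pictures, where one can then count along the
lexicographic order from the first cell to the last. That universal sentences
reduce to upper bounds is shown in~\cite{JT13}; here we read it off the signs
in the elimination. Locating a cell by north/east tags and encoding a global
choice by a constant bit are both done in~\cite{JT09}. Our contribution is the
choice of markers and the resulting common construction. No cited result is
used in the proofs below.

\section{Tilings and Formulas}

The definitions are those of~\cite{JT09}.

\subsection{Configurations and Markers}

Let $Q$ be a finite set of colours. A \emph{configuration} is a map
$\ZZ^2\to Q$, and a \emph{pattern} is a map from a finite subset of $\ZZ^2$ to
$Q$. A \emph{subshift of finite type} (SFT) consists of the configurations that
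avoid all translates of some finite list of patterns. Equivalently, it is given
by finitely many \emph{local rules}: conditions, imposed at every cell $z$, on
the colours seen in $z+W$ for a fixed finite window $W$.

A \emph{projection} is a map $\pi:Q'\to Q$, applied to configurations cell by
cell. The projection of an SFT is called a \emph{sofic subshift}. Given an SFT
$\Sigma$ over $Q'$ and subsets $Q_0,Q_1\subseteq Q'$, we write
$\Sigma_{Q_0,Q_1}$ for the set of configurations of $\Sigma$ in which some cell
has its colour in $Q_0$ and some cell has its colour in $Q_1$. Such a set is a
\emph{doubly-marked set of finite type}.

\subsection{Formulas}

A configuration is a structure with domain $\ZZ^2$, the four unit translations
$\north$, $\south$, $\east$, $\west$, and a unary predicate $P_c$ for each
colour $c$. Terms therefore denote the expressions $x+v$, with $x$ a
first-order variable and $v\in\ZZ^2$, and we write them in this way. The atomic
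formulas are $t=t'$, $P_c(t)$ and $X(t)$, where $t,t'$ are terms and $X$ is a
set variable.

A formula is \emph{FO} if it quantifies over cells only; set variables may
occur free in it. An FO formula is \emph{universal} if it has the form
$\forall z_1\dots\forall z_\ell\,\psi$ with $\psi$ quantifier-free. An
\emph{EMSO sentence} is a closed formula $\exists X_1\dots\exists X_n\,\phi$
with $\phi$ FO. Two formulas are \emph{equivalent} if they agree in every
configuration, for all values of their free variables.

\subsection{Definability}

A sentence \emph{defines} the set of configurations that satisfy it. Passing
from tilings to sentences is a matter of transcription.

\begin{proposition}\label{prop:easy}
  Let $\Sigma$ be an SFT over $Q'$, let $Q_0,Q_1\subseteq Q'$ and let
  $\pi:Q'\to Q$. There are quantifier-free formulas $\alpha,\beta$ such that
  $\pi(\Sigma)$ and $\pi(\Sigma_{Q_0,Q_1})$ are defined respectively by
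  \begin{align}
    &\exists X_1\dots\exists X_n\ \forall z\,\alpha(z),\label{eq:sofic}\\
    &\exists X_1\dots\exists X_n\
      \bigl(\forall z\,\alpha(z)\ \wedge\
      \exists z_0\exists z_1\,\beta(z_0,z_1)\bigr).\label{eq:emso}
  \end{align}
\end{proposition}

\begin{proof}
  Name the colours of $Q'$ as $1,\dots,n$. Let $\alpha(z)$ say that $z$ lies in
  exactly one $X_q$, that $P_{\pi(q)}(z)$ holds for this $q$, and that
  $\bigwedge_{v\in\operatorname{dom}F}X_{F(v)}(z+v)$ fails for each forbidden
  pattern $F$. Let $\beta$ be
  $\bigl(\bigvee_{q\in Q_0}X_q(z_0)\bigr)\wedge
   \bigl(\bigvee_{q\in Q_1}X_q(z_1)\bigr)$.\qed
\end{proof}

\section{Quantifier Elimination and Counting}

Let $\tau(y)$ be a quantifier-free formula with no first-order variable other
than $y$. Its truth at a cell depends only on the colours and the set variables
in a fixed window around that cell. For $k\geq0$, we write $\#\tau\leq k$ for
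the statement that at most $k$ cells satisfy $\tau$, and we call such a
statement a \emph{bound}. A bound has no free first-order variable.

The first assertion below is the elimination of Durand and
Grandjean~\cite{DG}, in our setting.

\begin{lemma}\label{lem:qe}
  Every FO formula is equivalent to a Boolean combination of atomic formulas
  and bounds, with no new free variable. If the formula is universal, no bound
  needs to occur under a negation.
\end{lemma}

\begin{proof}
  Let $\phi$ be such a combination. We show that $\forall y\,\phi$ is
  equivalent to another one, in which no bound is negated if none is negated in
  $\phi$. Both assertions then follow by induction, reading $\exists$ as
  $\neg\forall\neg$.

  Put $\phi$ in conjunctive normal form, treating bounds as atoms. Distribute
  $\forall y$ over the clauses, and move out of its scope all literals in which
  $y$ is not free, including all bounds. It remains to treat
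  $\forall y\,\gamma$, where $\gamma$ is a disjunction of literals containing
  $y$. Since $y+u=x+v$ means $y=x+(v-u)$, each of these literals either has $y$
  as its only first-order variable, or can be written $y=t$ or $y\neq t$ with
  $y$ absent from $t$.

  If $\gamma$ contains a literal $y\neq t$, then $\forall y\,\gamma$ is
  equivalent to $\gamma$ with $t$ substituted for $y$. Otherwise, grouping the
  literals in $y$ alone into a formula $\neg\tau(y)$, we can write
  $\forall y\,\gamma$ as
  \[
    \forall y\,\bigl(\tau(y)\Rightarrow y=t_1\vee\dots\vee y=t_m\bigr),
    \qquad m\geq 0.
  \]
  This says that the list $t_1,\dots,t_m$ contains as many distinct cells
  satisfying $\tau$ as the whole plane does, that is,
  \[
    \bigvee_{I\subseteq\{1,\dots,m\}}
    \Bigl(\#\tau\leq|I|\ \wedge\ \bigwedge_{i\in I}\tau(t_i)\ \wedge
    \bigwedge_{i,j\in I,\ i<j}t_i\neq t_j\Bigr).
  \]
  The new bounds are not negated.\qed
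\end{proof}

\section{Characterizations of EMSO and of Sofic Subshifts}

To check a bound with tiles, we need a way of designating cells. A
\emph{pointer} is a configuration $p$ over $\{0,1\}^2$ of the form
\[
  p(a,b)=\bigl(g(a),h(b)\bigr),\qquad g,h:\ZZ\to\{0,1\}\text{ nondecreasing}.
\]
Each of its two bits thus describes a half-plane, possibly empty or full
(Fig.~\ref{fig:pointer}). Being a pointer is a local rule: the first bit is
unchanged by $\north$ and not decreased by $\east$, and the second is unchanged
by $\east$ and not decreased by $\north$. A cell $z$ is a \emph{target} of $p$
if $p(z)=11$ and $p(z-(1,1))=00$. This too can be tested locally, and every
cell is the target of some pointer.

\begin{figure}[htb]
  \centering
  \begin{tikzpicture}[scale=.6]
    \fill[black!10] (3,0) rectangle (7,2);
    \fill[black!10] (0,2) rectangle (3,4);
    \fill[black!30] (3,2) rectangle (7,4);
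    \draw[gray] (0,0) grid (7,4);
    \foreach \x in {0.5,1.5,2.5}{
      \foreach \y in {0.5,1.5}{\node at (\x,\y) {\scriptsize 00};}
      \foreach \y in {2.5,3.5}{\node at (\x,\y) {\scriptsize 01};}
    }
    \foreach \x in {3.5,4.5,5.5,6.5}{
      \foreach \y in {0.5,1.5}{\node at (\x,\y) {\scriptsize 10};}
      \foreach \y in {2.5,3.5}{\node at (\x,\y) {\scriptsize 11};}
    }
    \draw[very thick] (3,2) rectangle (4,3);
  \end{tikzpicture}
  \caption{A pointer, with its target framed.}
  \label{fig:pointer}
\end{figure}

\begin{lemma}\label{lem:pointer}
  A pointer has at most one target. Finitely many pointers all have a target if
  and only if there is a cell where they all read $00$ and a cell where they
  all read $11$.
\end{lemma}

\begin{proof}
  The cell $(a,b)$ is a target exactly when $g$ jumps from $0$ to $1$ at $a$
  and $h$ does so at $b$. Each function jumps at most once. If the two cells
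  exist, every $g$ and every $h$ takes both values, and so does jump.
  Conversely, take a cell strictly south-west of all the targets and a cell
  north-east of all of them.\qed
\end{proof}

We can now translate sentences into tilings. The tiling guesses which bounds
are true and uses pointers to justify each guess.

\begin{proposition}\label{prop:main}
  Let $S$ be defined by an EMSO sentence $\exists X_1\dots\exists X_n\,\phi$.
  There are an SFT $\Sigma$, sets of colours $Q_0,Q_1$ and a projection $\pi$
  such that $S=\pi(\Sigma_{Q_0,Q_1})$. If $\phi$ is universal, then also
  $S=\pi(\Sigma)$.
\end{proposition}

\begin{proof}
  Apply Lemma~\ref{lem:qe} to $\phi$. Since $\phi$ has no free first-order
  variable, only bounds remain, and $\phi$ is equivalent to
  \[
    B(\#\tau_1\leq k_1,\ \dots,\ \#\tau_r\leq k_r)
  \]
  for some Boolean function $B$, which is monotone if $\phi$ is universal.

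  A configuration of $\Sigma$ is made of the following layers: a configuration
  $M$ over $Q$; the characteristic functions of sets $X_1,\dots,X_n$; and, for
  each $i\leq r$, a bit $f_i$ and $k_i+1$ pointers $p_{i,0},\dots,p_{i,k_i}$.
  The formulas $\tau_i$ are evaluated in $(M,X_1,\dots,X_n)$. At every cell $z$
  and for every $i$ we impose three local rules.
  \begin{enumerate}
  \item[(a)] The bit $f_i$ is the same at $z$ as at its neighbours, and
    $B(f_1,\dots,f_r)=1$.
  \item[(b)] If $f_i=1$ and $\tau_i(z)$ holds, then $z$ is the target of one of
    $p_{i,1},\dots,p_{i,k_i}$.
  \item[(c)] If $f_i=0$ and $z$ is the target of one of
    $p_{i,0},\dots,p_{i,k_i}$, then it is the target of only one of them, and
    $\tau_i(z)$ holds.
  \end{enumerate}
  Let $Q_0$ be the set of colours in which all pointers read $00$, let $Q_1$ be
  the set of those in which they all read $11$, and let $\pi$ keep the layer
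  $M$. By Lemma~\ref{lem:pointer}, a configuration of $\Sigma$ lies in
  $\Sigma_{Q_0,Q_1}$ exactly when all its pointers have a target.

  Let $M\in S$. Choose $X_1,\dots,X_n$ satisfying $\phi$, and let $f_i$ be the
  truth value of $\#\tau_i\leq k_i$. If $f_i=1$, aim
  $p_{i,1},\dots,p_{i,k_i}$ so as to cover the cells satisfying $\tau_i$, and
  give arbitrary targets to the pointers left over, including $p_{i,0}$. If
  $f_i=0$, aim $p_{i,0},\dots,p_{i,k_i}$ at distinct cells satisfying $\tau_i$.
  The rules hold and every pointer has a target, so
  $S\subseteq\pi(\Sigma_{Q_0,Q_1})\subseteq\pi(\Sigma)$.

  Conversely, take any configuration of $\Sigma$. By~(a), the bits $f_i$ are
  constant and satisfy $B$. By~(b), and because a pointer has at most one
  target, $f_i=1$ implies $\#\tau_i\leq k_i$. When $B$ is monotone, this
  already shows that $\phi$ holds. Hence $\pi(\Sigma)\subseteq S$ for universal
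  $\phi$.

  If the configuration lies in $\Sigma_{Q_0,Q_1}$, every pointer has a target.
  By~(c), $f_i=0$ then provides $k_i+1$ distinct cells satisfying $\tau_i$. So
  each $f_i$ is exactly the truth value of its bound, and $\phi$ holds whatever
  $B$ is. Hence $\pi(\Sigma_{Q_0,Q_1})\subseteq S$.\qed
\end{proof}

Propositions~\ref{prop:easy} and~\ref{prop:main} are the two directions of each
of the following theorems. The first also contains the normal form for EMSO
of~\cite[Sect.~3]{JT09}, with two existential first-order quantifiers.

\begin{theorem}[Jeandel and Theyssier]\label{thm:emso}
  The sets definable by EMSO sentences are exactly the projections of
  doubly-marked sets of finite type. Each of them is defined by a sentence of
  the form~\eqref{eq:emso}.
\end{theorem}

\begin{theorem}[Jeandel and Theyssier]\label{thm:sofic}
  The sets definable by sentences
  $\exists X_1\dots\exists X_n\,\forall z_1\dots\forall z_\ell\,\psi$, with
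  $\psi$ quantifier-free, are exactly the sofic subshifts. Each of them is
  defined by a sentence of the form~\eqref{eq:sofic}, that is, with $\ell=1$.
\end{theorem}

All the translations are effective. They also work in $\ZZ^d$ for every
$d\geq1$: a pointer then has one nondecreasing bit per coordinate, and the two
markers are still ``all bits $0$'' and ``all bits $1$''.

As noted in~\cite{JT09}, one marker would not do. Over three colours, let $S$
be the set of configurations in which both of the first two colours appear.
Suppose that $S$ is the projection of those configurations of an SFT that
contain a marker. Take members of $S$ in which these two colours appear once
each, further and further apart. Lift them, and translate each lift so that it
has a marker at the origin. A limit point belongs to the SFT and contains a
marker, yet its projection misses one of the two colours, a contradiction.

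\section{Open Problems}

The proof of Lemma~\ref{lem:qe} applies to any finitely generated group in
place of $\ZZ^2$, since it only uses that translations can be composed and
inverted. The geometry enters through Lemma~\ref{lem:pointer} alone. This
suggests two questions that we do not address.
\begin{itemize}
\item On which finitely generated groups does Theorem~\ref{thm:emso} hold?
\item Is there a group on which some fixed number of markers captures EMSO,
  although two markers do not?
\end{itemize}

\end{document}
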